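# Wasserstein contraction at high diffusivity without a weight function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monmarché proved that a diffusion whose drift contracts distances outside a ball contracts the Wasserstein distance $\mathcal W_\alpha$ once the diffusivity exceeds an explicit threshold. His proofs rest on the construction of a weight function. We give a short proof, with the same constants, that needs no such construction. One application of Itô's formula shows that an occupation measure of balls grows at least like a power of the radius, and the theorem follows. The argument also replaces the factor $1+2K/c$ in the threshold by a logarithm.

## 1. Known results and what is new

Let $b\in C^1(\mathbb R^d,\mathbb R^d)$ and $T>0$. Let $P_t$ be the semigroup of

$$\mathrm dX_t=b(X_t)\,\mathrm dt+\sqrt{2T}\,\mathrm dB_t ,$$

and let $L=T\Delta+b\cdot\nabla$ be its generator. Throughout, we assume that there are $K,R\ge0$ and $c>0$ such that

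$$(x-y)\cdot\big(b(x)-b(y)\big)\le\big((K+c)\mathbf 1_{|x|<R}-c\big)\,|x-y|^2\qquad\text{for all }x,y\in\mathbb R^d. \tag{H}$$

This is exactly Assumption 1 of [1]. It gives $x\cdot b(x)\le K|x|^2+|b(0)||x|$, so the equation has a unique, non-explosive strong solution. Put

$$S(\rho)=\sup_{|x|\le\rho}\big(-x\cdot b(x)\big)\ge0 .$$

Let $\mathcal W_\alpha(\nu,\nu')$ be the infimum of $(\mathbb E|X-Y|^\alpha)^{1/\alpha}$ over all couplings $X\sim\nu$, $Y\sim\nu'$. We seek the estimate

$$\mathcal W_\alpha(\nu P_t,\nu'P_t)\le Me^{-\lambda t}\,\mathcal W_\alpha(\nu,\nu')\qquad\text{for all }t\ge0\text{ and all probability measures }\nu,\nu'. \tag{C}$$

**Theorem 1** (Monmarché [1, Theorem 1]). *Let $\alpha\ge2$ and $R_*=R(2+2K/c)^{1/d}$. If*

$$T\ge T_0:=\Big(1+\frac{2K}{c}\Big)\,\frac{\alpha(K+c/4)R_*^2+2S(R_*)}{d},$$

*then (C) holds with*

$$\lambda=\frac c4,\qquad M^\alpha=1+\frac{\alpha(2K+c)R_*^2}{4dT}.$$

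**Previous proofs.** To my knowledge, the simplest known proof is the first one in [1]. It uses the synchronous coupling and a modified cost $|x-y|^\alpha(2T+\alpha\omega(x)+\alpha\omega(y))$, and its main work is the construction of the weight $\omega$. The second proof in [1] treats $\alpha=2$, with different constants. It combines the same weight with Bakry–Émery calculus and Kuwada's duality. A spectral approach is sketched, but not completed, in [1, Section 5].

Liu, Majka and Monmarché [2] and Bao and Hao [3] adapted the weight construction to Euler schemes. More recently, Monmarché [4] obtained contraction criteria that use only local curvature and allow degenerate noise. These rely on heavier tools: large deviations for Feynman–Kac semigroups, or reflection couplings and concentration inequalities.

**What is new.** We prove Theorem 1 without constructing a weight or modifying the cost. The proof is no longer when the parameters are left free, so we prove the following more general statement.

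**Theorem 2.** *Let $\alpha>1$ and $0<\lambda<c$, and put $\beta=\alpha(K+\lambda)$. Suppose that $\delta>0$ and $\rho\ge0$ satisfy*

$$\text{(a)}\quad \rho\ge R\Big(\frac{K+c}{c-\lambda}\Big)^{1/\delta},\qquad\qquad \text{(b)}\quad (d-\delta)\,T\ge S(\rho)+\frac{\beta\rho^2}{2}.$$

*Then (C) holds with rate $\lambda$ and $M^\alpha=1+\dfrac{\beta\rho^2}{2\delta T}$.*

The number $\delta$ is an effective dimension: the true dimension $d$, reduced by a loss of order $1/T$. One choice of $\delta$ gives Theorem 1 exactly. Another gives a lower threshold, with the same radius and the same rate.

**Corollary 3.** *Let $\alpha>1$. Then (C) holds with $\lambda=c/4$ and $M^\alpha=5/2$ as soon as*

$$T\ge \frac{\log(2+2K/c)}{\log(9/4)}\cdot\frac{\alpha(K+c/4)R_*^2+2S(R_*)}{d}.$$

## 2. Proof of Theorem 2

Fix $t\ge0$ and $x\ne y$. Let $X$ and $Y$ start from $x$ and $y$ and be driven by the same Brownian motion. Set

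$$D_s=e^{\alpha\lambda s}\,\frac{|X_s-Y_s|^\alpha}{|x-y|^\alpha},\qquad \theta=\frac{c-\lambda}{K+c}\in(0,1),\qquad A=\frac{\rho^2}{2\delta T}.$$

It suffices to show that $\mathbb ED_t\le1+\beta A$. Indeed, this says $\mathbb E|X_t-Y_t|^\alpha\le M^\alpha e^{-\alpha\lambda t}|x-y|^\alpha$, which is also true for $x=y$. Integrating over a coupling of $\nu$ and $\nu'$ and taking the infimum gives (C).

**Step 1: reduction to an occupation measure.** The noise cancels in $X-Y$, so $D$ has $C^1$ paths. By (H),

$$D_s'\le\alpha(K+c)\big(\mathbf 1_{|X_s|<R}-\theta\big)D_s\le\beta D_s . \tag{1}$$

In particular $D_s\le e^{\beta s}$. If $R=0$, then $D_t\le1$ and we are done, so let $R>0$. Define a finite measure $m$ on $\mathbb R^d$ and its radial distribution function $F$ by

$$\int h\,\mathrm dm=\mathbb E\int_0^tD_s\,h(X_s)\,\mathrm ds,\qquad F(r)=m\{z:|z|<r\}.$$

Integrating (1) gives

$$\mathbb ED_t\le1+\alpha(K+c)\big(F(R)-\theta F(\infty)\big). \tag{2}$$

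**Step 2: the function $r^{-\delta}(F(r)-A)$ is nondecreasing on $(0,\rho]$.** Let $\varphi\ge0$ be any continuous function with compact support in $(0,\rho)$, and put

$$f(z)=\int_{|z|}^\infty\frac{r^2-|z|^2}{2}\,\varphi(r)\,\mathrm dr,\qquad \Phi(z)=\int_{|z|}^\infty\varphi(r)\,\mathrm dr .$$

Both functions vanish for $|z|\ge\rho$, and $\Phi$ is $C^1$ because it is constant near $0$. Direct differentiation shows that $f$ is $C^2$, with

$$\nabla f=-\Phi\, z,\qquad \Delta f=|z|\varphi(|z|)-d\,\Phi .$$

Also $0\le f\le\rho^2\Phi/2$. Hence, by (b),

$$Lf+\beta f\le T|z|\varphi(|z|)-\Big(dT-S(\rho)-\frac{\beta\rho^2}{2}\Big)\Phi\le T\big(|z|\varphi(|z|)-\delta\,\Phi\big).$$

Apply Itô's formula to $D_sf(X_s)$. The stochastic integral has a bounded integrand, so its mean is zero. Since $D'\le\beta D$, we get

$$
\begin{aligned}
0\le\mathbb E\big[D_tf(X_t)\big]&\le f(x)+\int(Lf+\beta f)\,\mathrm dm\\
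&\le\frac{\rho^2}{2}\int\varphi(r)\,\mathrm dr+T\int\varphi(r)\,r\,\mathrm dF(r)-\delta T\int\varphi(r)F(r)\,\mathrm dr ,
\end{aligned}
$$

where $\int\Phi\,\mathrm dm=\int\varphi F\,\mathrm dr$ by Fubini's theorem. Since $\varphi$ is arbitrary and $\rho^2/2=\delta TA$, this means that

$$r\,\mathrm dF\ \ge\ \delta\,(F-A)\,\mathrm dr\qquad\text{as measures on }(0,\rho). \tag{3}$$

Multiplying by $r^{-\delta-1}$ gives $\mathrm d\big(r^{-\delta}(F-A)\big)\ge0$. As $F$ is left-continuous, the claim follows, including at the endpoint $\rho$.

**Step 3: conclusion.** By (a), the radius $R_1=R\theta^{-1/\delta}$ lies in $(R,\rho]$. Step 2 gives

$$F(R)-A\le\theta\big(F(R_1)-A\big)\le\theta\big(F(\infty)-A\big).$$

Inserting this in (2), we obtain

$$\mathbb ED_t\le1+\alpha(K+c)(1-\theta)A=1+\beta A.\qquad\blacksquare$$

## 3. Proof of Theorem 1 and Corollary 3

Put $q=1+2K/c\ge1$. In Theorem 2, take

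$$\lambda=c/4,\qquad\rho=R_*=R(1+q)^{1/d},\qquad\delta=(1-\varepsilon)d,$$

where $0<\varepsilon<1$. Since $\frac{K+c}{c-\lambda}=\frac23(1+q)$, conditions (a) and (b) hold, respectively, when

$$(1+q)^\varepsilon\le\frac32\qquad\text{and}\qquad T\ge\frac{T_0}{2q\varepsilon}. \tag{4}$$

**Theorem 1.** Take $\varepsilon=1/(2q)$. The first condition in (4) is Bernoulli's inequality $(1+q)^\varepsilon\le1+q\varepsilon$, and the second is $T\ge T_0$. Since $1-\varepsilon=\frac{K+c/4}{K+c/2}$,

$$M^\alpha=1+\frac{\alpha(K+c/4)R_*^2}{2(1-\varepsilon)dT}=1+\frac{\alpha(2K+c)R_*^2}{4dT}.\qquad\blacksquare$$

**Corollary 3.** Take $\varepsilon=\log(3/2)/\log(1+q)$, so that $\varepsilon\le\log_2(3/2)<3/5$. The first condition in (4) is an equality, and the second is the stated bound on $T$. Condition (b) gives $\beta\rho^2/2\le(d-\delta)T$, whence

$$M^\alpha\le\frac d\delta=\frac1{1-\varepsilon}<\frac52.\qquad\blacksquare$$

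## 4. Comparison and credit

After introducing the synchronous coupling, the first proof in [1] has four tasks:

1. Compute the generator of the coupled process on a modified cost, and derive a sufficient differential inequality for the weight.
2. Build the weight by solving a second-order equation in three regions, with a free endpoint at which the derivative must vanish.
3. Replace this solution, which is not $C^2$, by smooth approximations that preserve the inequality, and pass to the limit.
4. Estimate $\|\omega\|_\infty$ and $\sup b\cdot\nabla\omega$, and absorb the resulting errors.

Here these tasks are replaced by the single first-order inequality (3). Its derivation involves no choice of function, since $\varphi$ is arbitrary. It involves no matching of regions and no limiting argument, and it needs no localization because every integrand is bounded.

The two viewpoints are dual: a suitable choice of $\varphi$ would lead back to a weight. By working with the measure, we never have to find, smooth or estimate that weight. This also explains the radius $R_*$. The ball of radius $R$ must carry at most a fraction $\theta$ of the occupation measure, up to an additive constant, and (a) is this requirement for volumes in dimension $\delta$.

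The use of the synchronous coupling is taken from [1]. The idea that strong noise keeps the process mostly outside the non-contracting ball appears earlier in Flandoli, Gess and Scheutzow [5], who use it to show that the top Lyapunov exponent is negative. Step 2 adapts the classical radial test-function argument behind the mean value inequality for subharmonic functions and the monotonicity formula for minimal surfaces; see [6]. No result from these references is used in the proofs.
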